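\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\TBR}{T^{\scriptscriptstyle BR}}
\newcommand{\TEM}{T^{\scriptscriptstyle EM}}

\begin{document}
\title{\bf Conformal Yano--Killing tensor and all quadratic conserved
quantities for perturbations of the Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All local conserved quantities quadratic in a gravitational perturbation of a
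rotating Kerr black hole are determined, with no bound on the number of
derivatives. Conformal Killing tensors of every rank are classified first. They
are then used to obtain the full algebra of linear symmetry operators of the
linearized Einstein equations. The functional built by Jezierski and {\L}ukasik
from the Weyl tensor and the Yano--Killing tensor is shown to become exactly
conserved for gravitational waves on the Kerr background after terms of lower
order are added. Together with the Bel--Robinson functionals, completed in the
same way, and the canonical energy and angular momentum, it gives every
conserved quantity with at most five derivatives.
\end{abstract}

\section{Introduction}

In \cite{J02,JL} two kinds of conserved quantities are attached to a spin-2
field $W$ and a conformal Yano--Killing (CYK) tensor $Q$. Both come from the
Maxwell field $F_{\mu\nu}(W,Q)=W_{\mu\nu\alpha\beta}Q^{\alpha\beta}$. The linear
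ones are its charges, and the quadratic ones are the integrals
\begin{equation}\label{JL}
\Theta(X;Q)=\int_\Sigma \TEM_{\mu\nu}\bigl(F(W,Q)\bigr)X^\mu\rd\Sigma^\nu ,
\end{equation}
where $X$ is a conformal Killing vector and $\TEM$ is the Maxwell
energy-momentum tensor. Jezierski and {\L}ukasik \cite{JL} examined \eqref{JL}
in Kerr spacetime, taking for $W$ the Weyl tensor of the black hole itself. The
conservation law requires $\nabla^\mu W_{\mu\nu\alpha\beta}=0$. On a curved
background this equation is overdetermined \cite{Buchdahl}, and the linearized
Weyl tensor of a gravitational wave does not satisfy it. Two questions
therefore remain: whether \eqref{JL} has a counterpart for a perturbed black
hole, and which other quadratic conserved quantities exist.

In Minkowski spacetime the quadratic currents of massless fields were classified
by Anco and Pohjanpelto \cite{AP}. On curved backgrounds, symmetry operators of
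order at most two were classified for spins $0,\frac12,1$ in \cite{ABB}. For
linearized gravity on Kerr many examples are known. Aksteiner and B\"ackdahl
\cite{AB} obtained operators of orders four and six by the method of Wald
\cite{Wald}, and left their completeness open. Families of conserved currents
were constructed in \cite{GF,GHSTZ}. Recently a second-order Carter operator on
symmetric tensors was written down by Dias and Santos for massive spin-2 fields
on Kerr \cite{DS}, and operators of this kind are used for Myers--Perry black
holes in \cite{ZL,LZ}. We know of no completeness result for gravitational
perturbations of Kerr, and we prove one here.

Below, $\Omega$ is the symplectic product of metric perturbations $h$. The
\emph{order} of a conserved quantity is the least total number of derivatives
needed in its current (see Section~\ref{Noether}). The operators $\cK$, $A$,
$B$ have orders $2$, $4$, $4$ and are defined in Lemma~\ref{Carter} and in
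\eqref{AB}.

\begin{Theorem}\label{main}
Let $0<|a|\le m$. The quadratic conserved quantities of linearized gravity on
the Kerr exterior are exactly the functionals
\[
\Theta_S(h)=\tfrac12\,\Omega(h,Sh),\qquad S=f_0+f_1A+f_2B+f_3AB ,
\]
where the $f_i$ are real polynomials in $\partial_t,\partial_\phi,\cK$ such that
$f_0,f_1,f_2$ are odd and $f_3$ is even under
$(\partial_t,\partial_\phi)\to(-\partial_t,-\partial_\phi)$. The $f_i$ are
determined by the functional. If $n_d$ is the number of independent quantities
of order $d$, counted modulo those of lower order, then
\begin{equation}\label{count}
\sum_d n_d\,z^d=\frac{2z^2+4z^6+z^9+z^{11}}{(1-z^2)^3}
=2z^2+6z^4+16z^6+32z^8+z^9+\dots
\end{equation}
\end{Theorem}

Neither gauge invariance nor time independence of the current is assumed. Two
of the six quantities of order four turn out to be completions of \eqref{JL},
with $X=\partial_t$ and $X=\partial_\phi$, and the other four are completions of
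Bel--Robinson functionals (Theorem~\ref{CYKth}). We do not study positivity, nor
the interpretation of \eqref{JL} as rotational energy proposed in \cite{JL}.

The material is arranged in the following way. In Section~2 we find all
conformal Killing tensors of the Kerr metric. Section~3 collects the facts about
linearized gravity which are needed later. In Section~4 we determine the algebra
of symmetry operators, and in Section~5 the conserved quantities. Section~6
returns to the functional \eqref{JL}. Three technical proofs are given in the
appendices.

\section{Conformal Killing tensors in Kerr spacetime}

Let $M$ be the exterior region $r>r_+$, with signature $(-+++)$ and
Boyer--Lindquist coordinates. We put $\rho^2=r^2+a^2\cos^2\theta$ and
$\Delta=r^2-2mr+a^2$, and assume $0<a\le m$, since the sign of $a$ is changed by
$\phi\to-\phi$. The Yano--Killing tensor is
\[
Y=r\sin\theta\rd\theta\wedge\bigl[(r^2+a^2)\rd\phi-a\rd t\bigr]
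+a\cos\theta\rd r\wedge(\rd t-a\sin^2\theta\rd\phi),
\]
and $K_{\mu\nu}=Y_{\mu\kappa}Y_\nu{}^\kappa$ is the Killing tensor of
\cite{Carter,WP}. For a null covector $p$, writing $K=K^{\mu\nu}p_\mu p_\nu$, we
have
\begin{equation}\label{sep}
p_\theta^2=K-\Bigl(a\sin\theta\,p_t+\frac{p_\phi}{\sin\theta}\Bigr)^2,\qquad
\Delta^2p_r^2=\bigl((r^2+a^2)p_t+ap_\phi\bigr)^2-\Delta K .
\end{equation}
We identify a conformal Killing tensor, modulo multiples of the metric, with a
function on the bundle of null covectors which is a homogeneous polynomial in
$p$ and is constant along null geodesics. Complex coefficients are allowed.

\subsection{Spherical photon orbits}

Set $p_t=-1$, $p_\phi=\lambda$, $x=\cos\theta$, $z=\sin^2\theta$ and
$P=r^2+a^2-a\lambda$. In the parameter $\tau$ defined by
$\rd/\rd\tau=\rho^2\rd/\rd s$, with $s$ affine, null geodesics obey
\begin{equation}\label{geod}
\begin{aligned}
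&\dot r^2=R(r):=P^2-K\Delta, &&\dot x^2=Kz-(\lambda-az)^2,\\
&\dot\phi=\frac{aP}{\Delta}-a+\frac\lambda z, &&
\dot t=\frac{(r^2+a^2)P}{\Delta}+a\lambda-a^2z .
\end{aligned}
\end{equation}
The polynomial $R$ has a double root at $r=b$ when
\begin{equation}\label{crit}
a\lambda=-\frac{b^3-3mb^2+a^2b+a^2m}{b-m},\qquad
K=\frac{4b^2\Delta(b)}{(b-m)^2},
\end{equation}
and then $P(b)=2b\Delta(b)/(b-m)$. For $b\ge3m$ we have $\lambda<0$ and
\[
K+4a\lambda=4\Bigl(2mb+m^2-\frac{m^2(m^2-a^2)}{(b-m)^2}\Bigr)\ge 8mb .
\]
Hence $\dot x^2=a^2(z-z_-)(z_+-z)$, where
$\sqrt{z_\pm}=\bigl(\sqrt K\pm\sqrt{K+4a\lambda}\bigr)/2a$. These roots satisfy
\begin{equation}\label{roots}
z_->0,\qquad z_+>z_+-z_-\ge 8mb/a^2>1,\qquad \lambda=-a\sqrt{z_+z_-}\,.
\end{equation}
At $b=3m$ we get $\lambda=-2a$, $K=27m^2+9a^2$, $z_-<1$, $\rd\lambda/\rd b\ne0$
and
\[
R=(r-3m)^2(r^2+6mr-3a^2).
\]
Thus for $b$ near $3m$ there are unstable orbits $r=b$ which avoid the axis. For
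all nearby constants $(\lambda,K)$ the latitudinal motion is described by an
angle $\chi$:
\[
x=\sqrt{1-z_-}\,\sin\chi,\qquad z=\cos^2\chi+z_-\sin^2\chi,\qquad
\dot\chi=a\sqrt{z_+-z}\,.
\]
Let $2\pi\varpi(b)$ be the advance of $\phi$ on the orbit $r=b$ during one period
of $\chi$.

\begin{Lemma}\label{rot}
The function $\varpi$ is not constant on any interval near $b=3m$.
\end{Lemma}
\begin{proof}
On the orbit $\dot\phi=a(b+m)/(b-m)+\lambda/z$. Using \eqref{roots} and
$\int_0^{2\pi}\sqrt{z_-}\rd\chi/z=2\pi$ we obtain
\[
\varpi(b)+1=\frac1{2\pi}\int_0^{2\pi}\left[\frac{b+m}{b-m}
-\frac{\sqrt{z_-}}{\sqrt{z_+}+\sqrt{z_+-z}}\right]\frac{\rd\chi}{\sqrt{z_+-z}}\,.
\]
Since $z$ lies between $1$ and $z_-$, \eqref{roots} shows that the right-hand
side is analytic for all $b\ge3m$, also where no real orbit exists. The bracket
lies in $(0,2]$, and $z_+-z\to\infty$ uniformly as $b\to\infty$. The right-hand
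side is therefore positive and tends to zero, so it is not constant.
\end{proof}

\subsection{Tensors of arbitrary rank}

A resonance argument in the manner of Poincar\'e now gives the following

\begin{Theorem}\label{CKT}
Every conformal Killing tensor on $M$, of any rank, is a polynomial with
constant coefficients in $p_t$, $p_\phi$ and $K$.
\end{Theorem}
\begin{proof}
\emph{Step 1: the dependence on $t$ is polynomial.} The conformal Killing
equation is of finite type \cite{BCEG}. That is, for each rank there is an $N$
such that the derivatives of order $N+1$ of a traceless solution are linear
combinations of lower ones, with coefficients depending analytically on a finite
jet of the metric. So the solutions are analytic and form a finite-dimensional
space, and the jet $j^NF$ of a solution $F\ne0$ vanishes nowhere.

Suppose that $\partial_tF=\alpha F$ and $F\neq0$. Near a point of radius $r_0$
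use asymptotically Cartesian coordinates divided by $r_0$. In them $g/r_0^2$
tends to the Minkowski metric with all derivatives as $r_0\to\infty$, and
$r_0\partial_t$ is a coordinate vector. Hence
$r_0|\alpha|\,|j^NF|\le|j^{N+1}F|\le C|j^NF|$ with $C$ independent of $r_0$, and
$\alpha=0$. So $\partial_t$ is nilpotent on the space of solutions.

\emph{Step 2: scattering near the photon orbits.} Parametrize the constants of
motion by $\lambda=\lambda(b)$ and $K=K(b)+\epsilon$, using \eqref{crit}, with
$b$ near $3m$ and $\epsilon$ near $0$. Replace $\chi$ by a $2\pi$-periodic angle
$\psi$ for which $\dot\psi=\nu>0$ is constant on each geodesic. Subtract periodic
functions of $\psi$ from $t$ and $\phi$, so that the new coordinates $\tilde t$,
$\tilde\phi$ obey \eqref{geod} with $z$ and $1/z$ replaced by their averages.
These changes are analytic in $(b,\epsilon)$.

Let $F_\pm(\tilde t,\tilde\phi,\psi;b,\epsilon)$ be the values of a solution $F$
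at $r=4m$ for $\pm\dot r>0$. They are analytic, also at $\epsilon=0$, and
polynomial in $\tilde t$. For $\epsilon>0$ a geodesic entering at $r=4m$ turns
near $r=b$ and returns after a time $\tau_\epsilon$ comparable to
$\log(1/\epsilon)$. Therefore
\begin{equation}\label{scat}
F_-(\tilde t,\tilde\phi,\psi)=
F_+(\tilde t+\delta t,\ \tilde\phi+\delta\phi,\ \psi+\nu\tau_\epsilon).
\end{equation}
The integral of $|r-b|/\sqrt R$ along this path stays bounded as $\epsilon\to0$.
So, for fixed $b$,
\[
\delta\phi=\varpi(b)\,\nu\tau_\epsilon+O(1),\qquad
\delta t=\gamma(b)\,\tau_\epsilon+O(1),
\]
where $\gamma(b)>0$ is the average of $\dot t$ on the orbit $r=b$.

Let $d$ be the degree of $F_\pm$ in $\tilde t$, and let $f_\pm(b,\epsilon)$ be
the coefficients of $\tilde t^{\,d}e^{i(j\tilde\phi+k\psi)}$. By \eqref{scat},
$f_-=e^{i(j\delta\phi+k\nu\tau_\epsilon)}f_+$. Suppose $f_+\not\equiv0$. For $b$
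outside a discrete set, $f_-/f_+$ is meromorphic at $\epsilon=0$ and has modulus
one for $\epsilon>0$, so it has a limit. The continuous phase
$j\delta\phi+k\nu\tau_\epsilon$ is then bounded, which gives $j\varpi(b)+k=0$. By
Lemma~\ref{rot}, $j=k=0$. Thus $F_+$ and $F_-$ have the same leading coefficient
$f(b,\epsilon)$.

If $d>0$, let $g_\pm$ be the averages over $(\tilde\phi,\psi)$ of the
coefficients of $\tilde t^{\,d-1}$. Then $g_--g_+=d\,f\,\delta t$. For generic
$b$ this makes $\delta t$ meromorphic at $\epsilon=0$, contradicting its
logarithmic growth. Hence $d=0$, and on these geodesics $F$ depends only on the
constants of motion.

\emph{Step 3: polynomial form.} By \eqref{sep}, at each point off the axis
\[
F=F_0+F_1p_r+F_2p_\theta+F_3p_rp_\theta ,
\]
where the $F_i$ are polynomials in $p_t,p_\phi,K$. Take points near $r=4m$,
$\theta=\pi/2$. By Step~2 and homogeneity, for an open set of values of
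$(p_t,p_\phi,K)$ the function $F$ depends neither on the point nor on the signs
of $p_r,p_\theta$. So $F_1=F_2=F_3=0$ and $F_0$ has constant coefficients there.
Analyticity extends the equality $F=F_0$ to $M$.
\end{proof}

If $F$ is a Killing tensor, then $F-F_0$ is $g^{\mu\nu}p_\mu p_\nu$ times a
Killing tensor of lower rank. By induction, all Killing tensors of the Kerr
metric are polynomials in $g$, $\partial_t$, $\partial_\phi$ and $K$.

\section{Linearized gravity on the Kerr background}

Let $\cE$ be the linearized Einstein operator and
$(\cG v)_{\mu\nu}=2\nabla_{(\mu}v_{\nu)}$, so that $\cE\cG=0$. Fields may be
complex. All operators are linear differential operators with smooth
coefficients. A bar denotes complex conjugation, and $\dagger$ denotes the formal
adjoint for the bilinear pairing, which on symmetric tensors is
$\langle h,k\rangle=h_{\mu\nu}k^{\mu\nu}$. We have $\cE^\dagger=\cE$. The symbols
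$\partial_t,\partial_\phi$ stand for Lie derivatives.

We use the existence of a complete set of gauge invariants \cite{AABKW}: there is
an operator $I$ such that $Ih=0$ if and only if $h$ is locally pure gauge, that
is, locally of the form $\cG v$. Such an $h$ is also globally pure gauge, because
$M$ is simply connected and every local Killing field is a combination of
$\partial_t$ and $\partial_\phi$.

\subsection{Symplectic product and symmetry operators}

A field is \emph{spatially compact} if its support meets every slab
$t_1\le t\le t_2$ in a compact set. Let $h,k$ be solutions of $\cE h=0$ on $M$,
with $h$ spatially compact. Their symplectic product is
\[
\Omega(h,k)=\int_M\langle\cE h_+,k\rangle ,
\]
where $h_+$ is any spatially compact tensor equal to $0$ at early times and to
$h$ at late times. By Green's formula it is an integral over any slice
$t={\rm const}$, it does not depend on $h_+$, and it is skew-symmetric when $k$
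is spatially compact too (cf.\ \cite{FH}).

\begin{Lemma}\label{nondeg}
A solution $k$ is pure gauge if and only if $\Omega(h,k)=0$ for all spatially
compact solutions $h$.
\end{Lemma}
\begin{proof}
The tensor $\cE h_+$ is compactly supported and divergence-free, so
$\Omega(h,\cG v)=0$. Conversely, for a test field $\varphi$ the tensor
$I^\dagger\varphi$ is divergence-free. Solve $\cE h=I^\dagger\varphi$ in de Donder
gauge with retarded and with advanced conditions, and put
$h=h^{\rm ret}-h^{\rm adv}$. Taking $h_+=h^{\rm ret}$ gives
$\Omega(h,k)=\int\varphi\cdot Ik$. Hence $Ik=0$.
\end{proof}

\begin{Definition}
An operator $S$ on symmetric tensors is a symmetry operator if $\cE S=S'\cE$ for
some operator $S'$. It is trivial if $Sh$ is locally pure gauge for every local
solution $h$. The symmetry operators modulo the trivial ones form the algebra
$\cS$.
\end{Definition}

Composition is well defined on $\cS$. Indeed, for compactly supported $v$ the
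solution $S\cG v$ has compact support, so it is pure gauge by Lemma~\ref{nondeg}.
The operator $S^*:=S'^\dagger$ is again a symmetry operator, since
$\cE S^*=S^\dagger\cE$, and
\begin{equation}\label{adj}
\Omega(h,Sk)=\Omega(S^*h,k).
\end{equation}

We need one symmetry operator of second order. Such operators appear in
\cite{DS,ZL,LZ}. The form of the statement used here is proved in
Appendix~\ref{appK}.

\begin{Lemma}\label{Carter}
There is a real operator $\cK=K^{\mu\nu}\nabla_\mu\nabla_\nu+(\text{lower order})$
on symmetric tensors which commutes with $\cE$, $\partial_t$, $\partial_\phi$ and
satisfies $\cK^\dagger=\cK$.
\end{Lemma}

\subsection{The connection between symmetry operators and conserved
quantities}\label{Noether}

\begin{Definition}
Let $J^\mu(h)$ be a quadratic form in $h$ and its derivatives, with smooth real
coefficients on $M$. It has order at most $d$ if each monomial contains at most
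$d$ derivatives in total. It is conserved if $\nabla_\mu J^\mu$ is a sum of terms
each having $\cE h$, or a derivative of it, as a factor. Its flux through
$t={\rm const}$, regarded as a function of the spatially compact solution $h$, is
a conserved quantity. The order of a conserved quantity is the least order of a
current which gives it.
\end{Definition}

We recall the Noether correspondence. After integration by parts, and a change of
$J$ by terms vanishing on solutions, a conserved current satisfies
\begin{equation}\label{char}
\nabla_\mu J^\mu=\langle\cE h,Sh\rangle
\end{equation}
for all $h$, with a real operator $S$. Integrating \eqref{char} for compactly
supported $h$ gives $\cE S+S^\dagger\cE=0$. So $S$ is a symmetry operator with
$S^*=-S$. Conversely, if $S$ has order $N$ and $\cE S$ is skew-adjoint, then
integration by parts gives a current of order at most $N+1$ obeying \eqref{char}.

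Let $\Theta$ be the flux of $J$ for a solution $h$, and let $h_-=h-h_+$. By
\eqref{char}, with the orientation chosen accordingly,
$\Theta=\int\langle\cE h_+,Sh_+\rangle=-\int\langle\cE h_-,Sh_-\rangle$. Since
$\cE h_-=-\cE h_+$, adding these gives
\begin{equation}\label{charge}
\Theta(h)=\Theta_S(h):=\tfrac12\,\Omega(h,Sh).
\end{equation}
In particular every conserved quantity is gauge invariant, and it depends only on
the class of $S$ in $\cS$.

\subsection{Teukolsky scalars and Hertz potentials}

Let $({\bf l},{\bf n},{\bf m},\bar{\bf m})$ be a principal null tetrad, and put
$T_+h=\delta\Psi_0$ and $T_-h=(r-ia\cos\theta)^4\delta\Psi_4$. These gauge
invariant operators take values in two mutually dual line bundles. We quote three
facts.

\begin{enumerate}
\item[(i)] \cite{Teuk,Wald,AB} There are wave operators $O_\pm$, with
$O_-=O_+^\dagger$, and second-order operators $C_\pm$ such that
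$C_\pm\cE=O_\pm T_\pm$. All these operators commute with $\partial_t$ and
$\partial_\phi$. Up to nowhere vanishing factors, the principal symbols of $T_+$
and $C_+$ are the contraction with $\alpha\otimes\alpha$, and those of $T_-$ and
$C_-$ the contraction with $\beta\otimes\beta$, where
\[
\alpha=p_{\bf l}\,{\bf m}-p_{\bf m}\,{\bf l},\qquad
\beta=p_{\bf n}\,\bar{\bf m}-p_{\bar{\bf m}}\,{\bf n}.
\]
\item[(ii)] \cite{Teuk} The angular Teukolsky operator $Q_\pm$ maps solutions of
$O_\pm\Phi=0$ to solutions, commutes with $\partial_t$ and $\partial_\phi$, and
has principal symbol $K$ on null covectors.
\item[(iii)] (\cite[Theorem I.1]{AAB}, and \cite{AB} for the operator form.) For a
suitable constant $c\ne0$, proportional to $1/m$, the operators
$H_\pm:=c\,C_\mp^\dagger$ satisfy
\begin{equation}\label{AAB}
H_+T_+-H_-T_-=\partial_t+\cG P_1+P_2\,\cE
\end{equation}
with some operators $P_1,P_2$.
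\end{enumerate}
The adjoint of (i) is $\cE H_\pm=c\,T_\mp^\dagger O_\pm$. So $H_\pm$ turns
solutions of $O_\pm\Phi=0$ (Hertz potentials) into solutions of $\cE h=0$. If
$\Phi$ has Cauchy data $\Phi=0$, $\partial_t\Phi=\varphi$ on a slice
$\Sigma=\{t={\rm const}\}$, with $\varphi$ compactly supported, then Green's
formula gives
\begin{equation}\label{Wr}
\Omega(H_\pm\Phi,k)=\int_\Sigma\varrho_\pm\,\varphi\,T_\mp k ,
\end{equation}
where the densities $\varrho_\pm$ vanish nowhere.

Operators acting on solutions of $O_\pm$ or $\bar O_\pm$ will be identified when
they agree on all local solutions. The wave equation eliminates $\partial_t^2$,
so each such operator has a representative containing at most one
$t$-derivative. It is unique because Cauchy data are arbitrary, and for the same
reason it suffices to test on spatially compact solutions. By the \emph{order}
and the \emph{symbol} of the operator we mean the order of this representative
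and its principal symbol restricted to null covectors. A non-zero operator has a
non-zero symbol. Symbols multiply under composition whenever their product is not
zero.

\begin{Lemma}\label{detect}
{\rm(a)} Let $P\cG=0$. If $PH_+$ and $PH_-$ vanish on solutions of $O_+$ and $O_-$
respectively, then $P$ vanishes on all local solutions of $\cE h=0$.

{\rm(b)} A symmetry operator $S$ is trivial if and only if its four matrix
elements $T_\pm SH_\pm$, $T_\pm SH_\mp$ vanish. In that case $S^*$ is trivial too.
\end{Lemma}
\begin{proof}
(a) The operator $PH_\pm$ factors through $O_\pm$. By (i) and \eqref{AAB},
$P\partial_t$ factors through $\cE$. In Appendix~\ref{appF} we show that, at any
point off the axis and off the ergosurface, the Taylor series of a solution $h$
equals $\partial_tk$ for some formal solution $k$. So $Ph=0$ at these points, and
everywhere by continuity.

(b) The matrix elements of a trivial operator vanish. Conversely, assume that
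they vanish. Then (a) gives $T_\pm S=0$ on solutions. By \eqref{Wr} and
\eqref{adj}, $\Omega(S^*H_\pm\Phi,k)=0$ for spatially compact $k$ and all $\Phi$
as in \eqref{Wr}, on any slice. Such $\Phi$ suffice: the solutions with data
$(0,\varphi)$ on varying slices have, by Duhamel's formula, all spatially compact
solutions as their superpositions. Lemma~\ref{nondeg} gives $IS^*H_\pm=0$, so
$S^*$ is trivial by (a). Now \eqref{adj} gives $\Omega(h,SH_\pm\Phi)=0$ for all
spatially compact $h$ and $\Phi$. Hence $ISH_\pm=0$, and $S$ is trivial by (a).
\end{proof}

Thus $*$ is a well defined linear anti-involution of $\cS$, and it commutes with
complex conjugation. We put
\begin{equation}\label{Pi}
\Pi=H_+T_+,\qquad \Pi'=H_-T_- .
\end{equation}
By (i), $\cE\Pi=c\,T_-^\dagger C_+\cE=\Pi'^\dagger\cE$. Together with \eqref{AAB}
this gives, in $\cS$,
\begin{equation}\label{Pistar}
\Pi^*=\Pi'=\Pi-\partial_t .
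\end{equation}
The two real operators in Theorem~\ref{main} are
\begin{equation}\label{AB}
A=\Pi+\bar\Pi-\partial_t,\qquad B=i(\Pi-\bar\Pi).
\end{equation}

\section{The algebra of symmetry operators}

\subsection{Operators between Teukolsky equations}

We give weight $1$ to $\partial_t$ and $\partial_\phi$, and weight $2$ to $Q_\pm$
and $\cK$. Consider the operators
\[
U_\pm=\bar T_\pm H_\pm,\qquad V_\pm=T_\mp\bar\Pi H_\pm .
\]
They map solutions of $O_\pm$ to solutions of $\bar O_\pm$ and of $O_\mp$
respectively. We parametrize null covectors by $p_{\bf l}=\pi_0\bar\pi_0$,
$p_{\bf n}=\pi_1\bar\pi_1$, $p_{\bf m}=\pi_0\bar\pi_1$, so that
$K=2\rho^2\pi_0\pi_1\bar\pi_0\bar\pi_1$. We have
$\alpha\cdot\bar\alpha=p_{\bf l}^2$, $\beta\cdot\bar\beta=p_{\bf n}^2$ and
$\alpha\cdot\bar\beta=-p_{\bf m}^2$. By (i) the symbols are, up to nowhere
vanishing factors,
\begin{equation}\label{symb}
\begin{aligned}
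&U_+,\ \bar U_-:\ (\pi_1\bar\pi_0)^4, &\qquad& U_-,\ \bar U_+:\ (\pi_0\bar\pi_1)^4,\\
&V_+:\ \pi_1^8(\bar\pi_0\bar\pi_1)^4, && V_-:\ \pi_0^8(\bar\pi_0\bar\pi_1)^4 .
\end{aligned}
\end{equation}
The next proof is an induction on symbols, as in \cite{Eastwood}.

\begin{Lemma}\label{Hom}
{\rm(a)} The operators mapping solutions of $O_\pm$ to solutions of $O_\pm$ form
the polynomial ring $\mathbb C[\partial_t,\partial_\phi,Q_\pm]$, and order equals
weight. The same holds for $\bar O_\pm$, with $\bar Q_\pm$.

{\rm(b)} Let $Z$ be one of $U_\pm,\bar U_\pm,V_\pm$. Every operator between the
same two equations as $Z$ can be written as $Zf$, and also as $f'Z$, with $f,f'$
as in {\rm(a)}.
\end{Lemma}
\begin{proof}
(a) Let $P$ have order $n$ and write $O=O_\pm$. Then $OP=P'O$, where $P'$ has the
same principal symbol as $P$. So $[O,P]=(P'-P)O$, and the Poisson bracket of the
principal symbols of $O$ and $P$ vanishes on null covectors. The symbol of $P$ is
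therefore a conformal Killing tensor. By Theorem~\ref{CKT} we can lower the order
of $P$ by subtracting a polynomial of weight $n$, and we continue by induction.
There are no relations, because $p_t,p_\phi,K$ are algebraically independent on
the null cone.

(b) We first observe: if, at a point off the axis, a polynomial $g(p_t,p_\phi,K)$
is divisible by $\pi_0^j$ or by $\pi_1^j$, then it is divisible by $K^j$. Indeed,
treat $\pi$ and $\bar\pi$ as independent variables. On $\pi_0=0$ the functions
$p_t,p_\phi$ are independent linear combinations of the arbitrary quantities
$p_{\bf n},p_{\bar{\bf m}}$. So the order of vanishing of $g$ there is the exact
power of $K$ dividing $g$. The case $\pi_1=0$ is the same.

Let $Z'$ be $\bar U_\pm$, $U_\pm$ or $V_\mp$ respectively, and let $j=4,4,8$. By
\eqref{symb} and (a), the symbol of $Z'Z$ is a non-zero constant times $K^j$. If
$P\neq0$ acts between the same equations as $Z$, the symbol of $Z'P$ is a
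polynomial in $p_t,p_\phi,K$. By \eqref{symb} it is divisible by $\pi_0^j$ or
$\pi_1^j$, hence by $K^j$. So the symbol of $P$ is that of $Z$ times a polynomial
in $p_t,p_\phi,K$. We subtract $Zf$, or $f'Z$, with that symbol and continue by
induction.
\end{proof}

In particular, a non-zero operator between $O_+$ and $O_-$, in either direction,
has order at least eight. Hence $T_\pm H_\mp=0$. Composing \eqref{AAB} with
$T_\pm$ on the left and $\bar H_\pm$ on the right gives
$(T_\pm H_\pm\mp\partial_t)\bar U_\pm=0$. We recover the known relations
\begin{equation}\label{TH}
T_\pm H_\mp=0,\qquad T_\pm H_\pm=\pm\partial_t,\qquad \Pi^2=\partial_t\Pi .
\end{equation}

Let $\cR$ denote the ring $\mathbb C[\partial_t,\partial_\phi,\cK]$.

\begin{Lemma}\label{Rlem}
There are weight-preserving isomorphisms $f\mapsto f_\pm$ from $\cR$ onto
$\mathbb C[\partial_t,\partial_\phi,Q_\pm]$ such that $T_\pm f=f_\pm T_\pm$ on
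solutions. In $\cS$ the ring $\cR$ commutes with $\Pi$ and $\bar\Pi$. If
$0\ne f\in\cR$ and $fS=0$ in $\cS$, then $S=0$.
\end{Lemma}
\begin{proof}
The operator $T_+\cK H_-$ has order at most six, so it vanishes. By
Lemma~\ref{Hom}, $T_+\cK\bar H_+=q\,\bar U_+$, where $q$ has order two and the
same symbol as $\cK$. Inserting \eqref{AAB} between $\cK$ and $\bar H_+$ gives
$q\,\partial_t\bar U_+=(T_+\cK H_+)\bar U_+$, so $T_+\cK H_+=q\,\partial_t$. By
\eqref{TH} the gauge invariant operator $T_+\cK-qT_+$ annihilates the images of
$H_+$ and $H_-$. By Lemma~\ref{detect}(a) it vanishes on solutions, and we put
$\cK_+=q$. The case of $T_-$ is the same.

By \eqref{TH}, $f\Pi$ and $\Pi f$ have the same matrix elements, so they are
equal. Conjugation gives $f\bar\Pi=\bar\Pi f$. Finally, $fS=0$ implies
$f_\pm T_\pm S=0$, so all matrix elements of $S$ vanish.
\end{proof}

\subsection{Operators acting on metric perturbations}

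Define $\cD\in\cR$ by $\cD_+=\bar U_+U_+$. This is the angular
Teukolsky--Starobinsky constant, up to normalization, regarded as an operator. We
only need that, by \eqref{symb}, its part of highest weight is a non-zero
multiple of $\cK^4$.

\begin{Theorem}\label{alg}
The ring $\cR$ is central in $\cS$, and $\cS$ is a free $\cR$-module with basis
$1,A,B,AB$. The multiplication is given by
\begin{equation}\label{Cliff}
AB=-BA,\qquad A^2=\cD,\qquad B^2=\cD-\partial_t^2 .
\end{equation}
\end{Theorem}
\begin{proof}
Let $\cS_0$ be the subalgebra generated by $\cR$, $\Pi$ and $\bar\Pi$.

\emph{Step 1: $\partial_t^2\cS\subset\cS_0$.} By Lemmas~\ref{Hom} and \ref{Rlem},
the matrix elements of $S\in\cS$ have the form
\[
T_+SH_+=f_+,\quad T_-SH_-=f'_-,\quad T_-SH_+=V_+g_+,\quad T_+SH_-=V_-g'_-
\]
with $f,f',g,g'\in\cR$. They commute with $\partial_t$, hence so does $S$.
Moreover
\begin{equation}\label{blocks}
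\Pi S\Pi=f\,\Pi,\quad \Pi'S\Pi'=f'\,\Pi',\quad
\Pi'S\Pi=g\,\Pi'\bar\Pi\Pi,\quad \Pi S\Pi'=g'\,\Pi\bar\Pi\Pi' .
\end{equation}
So $\partial_t^2S=(\Pi-\Pi')S(\Pi-\Pi')\in\cS_0$. Since $\cR$ commutes with
$\cS_0$ and $\partial_t$ can be cancelled, $\cR$ is central.

\emph{Step 2: the relations.} From $\Pi^2=\partial_t\Pi$ and its conjugate we get
$AB=-BA$ and
\begin{equation}\label{A2}
A^2=B^2+\partial_t^2=\Pi\bar\Pi+\bar\Pi\Pi-\partial_t(\Pi+\bar\Pi)+\partial_t^2 .
\end{equation}
Thus $A^2$ commutes with $A$ and $B$, and hence with $\Pi$ and $\bar\Pi$. By
\eqref{A2}, $\Pi A^2=\Pi\bar\Pi\Pi=\cD\Pi$, and by conjugation
$\bar\Pi A^2=\bar\cD\bar\Pi$. It follows that $(\cD-\bar\cD)\Pi\bar\Pi=0$. Since
$\Pi\bar\Pi\Pi=\cD\Pi\ne0$, the polynomial $\cD$ is real.

The element $X=A^2-\cD$ is therefore annihilated by $\Pi$ and $\bar\Pi$ on both
sides. By \eqref{blocks}, $\partial_t^2X=\Pi'X\Pi'=f'\Pi'$ for some $f'\in\cR$.
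Multiplying on the right by $\bar\Pi\Pi$ gives $f'\,\Pi'\bar\Pi\Pi=0$. But
$T_-\Pi'\bar\Pi\Pi H_+=-\partial_t^2V_+\ne0$, so $f'=0$ and $X=0$. This proves
\eqref{Cliff} and shows that $1,A,B,AB$ span $\cS_0$ over $\cR$.

\emph{Step 3: division by $\partial_t$.} First,
$\cR\cap\partial_t\cS=\partial_t\cR$. Indeed, let $g=\partial_tS$ with $g\in\cR$.
By Lemma~\ref{Hom}(b), $T_+S\bar H_+=f_+\bar U_+$ for some $f\in\cR$. Then
$g_+\bar U_+=\partial_tf_+\bar U_+$, so $g=\partial_tf$.

For $X=f_0+f_1A+f_2B+f_3AB$ the relations \eqref{Cliff} give
\begin{equation}\label{avg}
A^2B^2X+B^2\,AXA+A^2\,BXB+AB\,X\,BA=4\,\cD(\cD-\partial_t^2)f_0 .
\end{equation}
If $X\in\partial_t\cS$, the right-hand side belongs to $\partial_t\cR$. The prime
$\partial_t$ does not divide $\cD(\cD-\partial_t^2)$, whose leading part is a
multiple of $\cK^8$. So it divides $f_0$. Applying this to $XA$, $XB$ and $XAB$
shows that it divides $f_1,f_2,f_3$ as well. Hence $\partial_tS\in\cS_0$ implies
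$S\in\cS_0$, and Step~1 gives $\cS=\cS_0$. The same use of \eqref{avg} with $X=0$
shows that $1,A,B,AB$ are independent.
\end{proof}

\section{Conserved quantities bilinear in terms of the perturbation}

We can now prove Theorem~\ref{main}. By Section~\ref{Noether}, every conserved
quantity equals $\Theta_S$ for a real $S\in\cS$ with $S^*=-S$. Every such class
occurs: for a real representative $S$, the operator $\cE(S-S^*)$ is skew-adjoint.
If $\Theta_S=0$, polarization gives $\Omega(h,Sk)=0$ for all spatially compact
solutions. Then the matrix elements of $S$ vanish by \eqref{Wr}, and $S=0$. So
$S\mapsto\Theta_S$ is a bijection.

Lemma~\ref{Carter} and \eqref{Pistar} give
\[
\partial_t^*=-\partial_t,\quad \partial_\phi^*=-\partial_\phi,\quad \cK^*=\cK,
\quad A^*=A,\quad B^*=B,\quad (AB)^*=-AB .
\]
By Theorem~\ref{alg}, the real elements with $S^*=-S$ are precisely those listed
in Theorem~\ref{main}, and the $f_i$ are unique.

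It remains to find their orders. We assign weight $4$ to $A$ and $B$, and define
the weight of $S=f_0+f_1A+f_2B+f_3AB$ as the largest weight of its terms.

\begin{Lemma}\label{order}
If $S=-S^*\ne0$ is real and has weight $N$, then $\Theta_S$ has order $N+1$.
\end{Lemma}
\begin{proof}
The definitions provide representatives of $S$ and $S^*$ of order at most $N$. So
there is a current of order at most $N+1$.

For the lower bound write $S=g_0+g_1\Pi+g_2\bar\Pi+g_3\Pi\bar\Pi$ with
$g_i\in\cR$. By $AB=i(\bar\Pi\Pi-\Pi\bar\Pi)$ and \eqref{A2}, this change of basis
respects weights. So $g_0,g_1,g_2,g_3$ have weights at most $N,N-4,N-4,N-8$, and
one of these bounds is attained. Using \eqref{TH}, and identifying the rings of
Lemma~\ref{Hom}(a) with $\cR$, we find
\[
\begin{aligned}
T_+SH_+&=g_2\cD+\dots, &\qquad \bar T_+S\bar H_+&=g_1\cD+\dots,\\
T_+S\bar H_+&=g_0\bar U_++\dots, & \bar T_+SH_+&=(g_0+g_3\cD)U_++\dots,
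\end{aligned}
\]
where the dots have order at most $N+1$. Hence one of these four operators, say
$P$, has order $N+4$.

Suppose that $\Theta_S$ has a current of order $d$. Evaluate its polarization
$\frac12\Omega(h,Sk)$ on $h=H_-\Phi$ or $\bar H_-\Phi$, and $k=H_+\Phi'$ or
$\bar H_+\Phi'$, chosen so that \eqref{Wr} or its conjugate yields a multiple of
$\int_\Sigma\varrho\,\varphi\,P\Phi'$. The current expresses the same number as
the integral of a bilinear form in $\Phi,\Phi'$ with at most $d+4$ derivatives.
Eliminate the second $t$-derivatives. Since $\Phi=0$ on $\Sigma$, one of the
derivatives in every surviving term is a $\partial_t$ acting on $\Phi$.
Integrating by parts along $\Sigma$ we see that $P$ has order at most $d+3$. So
$d\ge N+1$.
\end{proof}

The monomials of $\cR$ which are odd in $(\partial_t,\partial_\phi)$ have the
generating function $2z/(1-z^2)^3$ with respect to weight, and the even ones have
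$(1+z^2)/(1-z^2)^3$. By Lemma~\ref{order},
\[
\sum_dn_dz^d=z\,\frac{2z(1+2z^4)+z^8(1+z^2)}{(1-z^2)^3}\,.
\]
This is \eqref{count}, and the proof of Theorem~\ref{main} is complete.

Let us note that the first quantity of odd order, $\Theta_{AB}$, has order nine.
The zilch-type quantities of low odd order which exist in flat spacetime
\cite{AP} therefore have no counterpart of the same order for a rotating black
hole.

\section{CYK functional for a perturbed black hole}

Let $W=W[h]$ be the first variation of the Weyl tensor, and let $\TBR(W)$ be its
Bel--Robinson tensor. For a symmetric tensor $s^{\beta\gamma\delta}$ put
\[
J_s^\alpha=\TBR{}^{\,\alpha}{}_{\beta\gamma\delta}(W)\,s^{\beta\gamma\delta}.
\]
This is a current of order four. Let $\psi_{ABCD}$ and $\kappa_{AB}$ be the
spinors of $W$ and $Y$. The Maxwell spinor of $F(W,Y)$ is a multiple of
$\psi_{ABCD}\kappa^{CD}$, and the traceless part of $K$ is a multiple of
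$\kappa_{AB}\bar\kappa_{A'B'}$. So the integrand of \eqref{JL} with $Q=Y$ is, up
to terms of lower order, a non-zero constant times $J_s$ for
$s^{\beta\gamma\delta}=X^{(\beta}K^{\gamma\delta)}$. The dual tensor $*Y$ gives
the same integrand.

\begin{Theorem}\label{CYKth}
Let $0<|a|\le m$.

{\rm(a)} For $X=\partial_t$ and $X=\partial_\phi$ there is a current $j_X$ of
order at most three such that
\[
\widehat\Theta(X)=\int_\Sigma\Bigl[\TEM_{\mu\nu}\bigl(F(W[h],Y)\bigr)X^\mu
+j_{X\,\nu}(h)\Bigr]\rd\Sigma^\nu
\]
is a gauge invariant conserved quantity for linearized gravity on Kerr. It is a
non-zero constant times $\Omega(h,\cL_X\cK h)$.

{\rm(b)} The four Bel--Robinson currents $J_s$, with $s$ a symmetrized product of
three vectors taken from $\partial_t,\partial_\phi$, can be completed in the same
way.

{\rm(c)} These six quantities, together with the canonical energy
$\Theta_{\partial_t}$ and angular momentum $\Theta_{\partial_\phi}$, form a basis
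of the conserved quantities of order at most five. Each completion is unique up
to adding multiples of the last two.
\end{Theorem}
\begin{proof}
Let $S$ be one of the six monomials of weight three in $\cR$. Its principal part
is $s^{\beta\gamma\delta}\nabla_\beta\nabla_\gamma\nabla_\delta$, with $s$ as in
(a) or (b), and $\cE S$ is skew-adjoint. Let $J$ be a current of order four
satisfying \eqref{char}.

In Appendix~\ref{appBR} we show that in Minkowski spacetime, for constant $s$ and
all $h$,
\begin{equation}\label{flat}
\partial_\alpha(J_s^\alpha+n^\alpha)
=c_0\,\langle\cE h,\ s^{\beta\gamma\delta}\partial_\beta\partial_\gamma
\partial_\delta h\rangle .
\end{equation}
Here $c_0\ne0$ is a universal constant, and $n$ is a current of order four,
linear in $s$, each term of which contains $\cE h$ or a derivative of it. Define
$n$ on Kerr by the same formula, with covariant derivatives and the Kerr operator
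$\cE$.

Freeze the coefficients of the fourth-order part of $c_0J-J_s-n$ at a point. By
\eqref{char} and \eqref{flat}, the resulting current has identically vanishing
divergence. By the algebraic Poincar\'e lemma it equals
$\partial_\beta u^{\alpha\beta}$, with $u$ skew-symmetric, quadratic in $h$ and of
order three. The equation for the coefficients of $u$ is linear and of constant
rank, so $u$ can be chosen smooth on $M$. The current
\[
c_0J^\alpha-n^\alpha-\nabla_\beta u^{\alpha\beta}
\]
is conserved, has flux $c_0\Theta_S$, and differs from $J_s$ by terms of order at
most three. This proves (a) and (b). Statement (c) follows from \eqref{count} and
Lemma~\ref{order}, because two completions differ by a conserved quantity of
order at most three.
\end{proof}

\appendix

\section{The Carter operator}\label{appK}

We prove Lemma~\ref{Carter}. The commutation relations will be read off from two
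spacetimes in which $K$ is built from Killing vectors and the metric.

Consider any Ricci flat spacetime with a Yano--Killing tensor which, in an
orthonormal coframe, has the form
\[
Y=r\,u-y\,w,\qquad u=e^{23},\quad w=e^{01},\quad e^{ab}=e^a\wedge e^b,\quad
\rho^2=r^2+y^2\ne0 .
\]
We use $*u=w$ and $*w=-u$. Define $\vartheta$, $\xi$ and $F$ by
$\vartheta_{\mu\alpha\beta}=\nabla_\mu Y_{\alpha\beta}$,
$\vartheta=\xi\lrcorner\, e^{0123}$ and $F_{\alpha\beta}=\nabla_\alpha\xi_\beta$.
In Kerr spacetime $y=a\cos\theta$ and $\xi=\partial_t$.

A two-form $b$ acts on covectors by $v_\alpha\mapsto b_\alpha{}^\beta v_\beta$,
and on tensors as a derivation. Products of two-forms mean compositions. For a
three-form, $\vartheta_\mu$ is the two-form obtained by fixing the first index.
For a Killing vector $X$ we have $\cL_X=\nabla_X+(\nabla X)$ and
\begin{equation}\label{LL}
\cL_X^2=\nabla_\alpha X^\alpha X^\beta\nabla_\beta+2(\nabla X)\nabla_X+(\nabla X)^2 .
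\end{equation}
Put $c_2=u^2+(e^{12})^2+(e^{13})^2-w^2-(e^{02})^2-(e^{03})^2$. On covectors and
symmetric tensors the other Lorentz Casimir operator vanishes, that is,
\begin{equation}\label{Cas}
e^{02}e^{31}+e^{03}e^{12}=-uw .
\end{equation}

We use the standard consequences of the Yano--Killing equation
\cite{WP}, \cite[Section II]{AAB}. The curvature is zero or of type D, aligned
with $Y$, so it is described by two real numbers $\pp,\qq$. We normalize them by
writing the Lichnerowicz operator on covectors and symmetric tensors as
$\Box+\cW$, with
\[
\cW=3\pp(u^2-w^2)-\pp\,c_2-6\qq\,uw .
\]
The Weitzenb\"ock formula for the closed form $*Y$ gives $F=F_{01}w+F_{23}u$, with
\begin{equation}\label{Fpq}
F_{01}+iF_{23}=(\pp+i\qq)(r+iy).
\end{equation}
Finally, the covariant derivative of the curvature is bilinear in the curvature
and $\xi$, with covariant coefficients which are rational in $Y$ and regular for
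$\rho\ne0$.

On covectors and symmetric tensors define
\begin{equation}\label{K0}
\cK_0=\nabla_\alpha K^{\alpha\beta}\nabla_\beta+2\Lambda^\gamma\nabla_\gamma
+\vartheta^\mu\vartheta_\mu+\mathcal C ,
\end{equation}
\[
\Lambda^\gamma=(\xi\wedge *Y)^\gamma-Y^{\mu\gamma}\vartheta_\mu,\qquad
\mathcal C=-2\,Y(*F)+ry\,\widetilde\cW .
\]
Here $ry=\frac14Y_{\alpha\beta}\,{*Y}^{\alpha\beta}$, and $\widetilde\cW$ is $\cW$
for the dual curvature, $(\pp,\qq)\to(\qq,-\pp)$. So $\mathcal C$ is a covariant
polynomial in $Y$ and the curvature. In the frame it reads
\begin{equation}\label{Cfr}
\mathcal C=(2\pp r^2+\qq ry)u^2+(2\pp y^2-\qq ry)w^2
+2\bigl(\pp ry-\qq(r^2-y^2)\bigr)uw-\qq ry\,c_2 .
\end{equation}

\emph{Minkowski spacetime.} Any values of $Y$ and $\xi$ at a point extend to a
Yano--Killing tensor. In Cartesian coordinates the fields
$X^{(\mu)}=Y^{\mu\gamma}\partial_\gamma$ are Killing vectors, with
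$\nabla X^{(\mu)}=-\vartheta^\mu$. The three-form $\sigma=\xi\wedge*Y$ is
constant. Put $X_{\alpha\beta}=x_\alpha\partial_\beta-x_\beta\partial_\alpha$. By
\eqref{LL},
\[
\cK_0=\eta_{\mu\nu}\cL_{X^{(\mu)}}\cL_{X^{(\nu)}}
+\sigma^{\gamma\alpha\beta}\cL_{X_{\alpha\beta}}\cL_{\partial_\gamma} .
\]
So $\cK_0$ commutes with $\cG$ and $\cE$.

\emph{Taub--NUT spacetime.} Here $y$ is constant and the coframe is
\[
e^0=v(\rd t+2y\cos\theta\rd\phi),\quad e^1=\frac{\rd r}v,\quad
e^2=\rho\rd\theta,\quad e^3=\rho\sin\theta\rd\phi,
\]
with $v^2=(r^2-2mr-y^2)/\rho^2>0$. We have $\xi=\partial_t=v\,e_0$,
$\vartheta=v\,e^{123}$ and $\pp+i\qq=(m+iy)/(r+iy)^3$. From \eqref{Fpq},
\begin{equation}\label{FTN}
F_{23}=yv^2/\rho^2,\qquad 1-v^2=2rF_{01}-2yF_{23}.
\end{equation}
The rotation generator $\partial_\phi$ corresponds to the one-form
$2y\cos\theta\,\xi+\rho^2\sin^2\theta\rd\phi$. We evaluate it and its derivative
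at a pole and on the equator, and use the rotational symmetry. This shows that at
any point the three generators of rotations can be chosen so that
\[
\begin{aligned}
X_1&=2y\,\xi, &\qquad \nabla X_1&=2yF+u,\\
X_2&=\rho\,e_2, & \nabla X_2&=(v/\rho)(r\,e^{12}+y\,e^{03}),\\
X_3&=\rho\,e_3, & \nabla X_3&=(v/\rho)(r\,e^{13}-y\,e^{02}).
\end{aligned}
\]
Apply \eqref{LL} to $\sum_i\cL_{X_i}^2-4y^2\cL_\xi^2$. The second-order
coefficient is $\rho^2(e_2\otimes e_2+e_3\otimes e_3)=K+y^2g^{-1}$. The two-forms
multiplying $2\nabla_0,\dots,2\nabla_3$ are
\[
2yv\,u,\qquad 0,\qquad v(r\,e^{12}+y\,e^{03}),\qquad v(r\,e^{13}-y\,e^{02}),
\]
and these are $\Lambda^0,\dots,\Lambda^3$. By \eqref{Cas}, the term of order zero
is
\[
u^2+4y\,uF+\frac{v^2}{\rho^2}\Bigl[r^2\bigl((e^{12})^2+(e^{13})^2\bigr)
+y^2\bigl((e^{02})^2+(e^{03})^2\bigr)-2ry\,uw\Bigr].
\]
Since $\vartheta^\mu\vartheta_\mu=v^2\bigl(u^2+(e^{12})^2+(e^{13})^2\bigr)$,
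formula \eqref{FTN} turns it into
\[
\vartheta^\mu\vartheta_\mu+(2rF_{01}+3yF_{23})u^2-yF_{23}(w^2+c_2)
+(4yF_{01}-2rF_{23})uw .
\]
By \eqref{Fpq} and \eqref{Cfr} this equals
$\vartheta^\mu\vartheta_\mu+\mathcal C+y^2\cW$. Hence
\[
\cK_0=\sum_i\cL_{X_i}^2-4y^2\cL_\xi^2-y^2(\Box+\cW).
\]
The Lichnerowicz operator commutes with $\cG$ and $\cE$ on a Ricci flat
background, so $\cK_0$ does too.

\emph{The general case.} Write $\cK_0\cG-\cG\cK_0$ and $\cK_0\cE-\cE\cK_0$ in
terms of symmetrized covariant derivatives. Give degree $0$ to $Y$, degree $1$ to
$\xi$ and degree $2$ to the curvature, so that differentiation raises the degree
by one. The coefficient of the $j$-th derivative is a covariant expression of
degree $3-j$ in the first operator and $4-j$ in the second. It is polynomial in
$\xi$ and the curvature, rational in $Y$, and the same for all spacetimes
considered.

Take a coefficient of degree at most three. Its curvature-free part vanishes, by
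the Minkowski case. The rest is linear in the curvature, and it is either
independent of $\xi$ or linear in $\xi$. It vanishes for Taub--NUT, also after
$Y$ is multiplied by a constant. These data fill an open set of values of
$(r,y,\pp,\qq)$, with $\xi$ a non-zero multiple of $e_0$. So the expression
vanishes at $\xi=e_0$ for all complex $(r,y,\pp,\qq)$ with $\rho\ne0$.

The expression is also covariant under complex rotations. Those which preserve or
exchange the planes $(01)$ and $(23)$ preserve the family of pairs formed by $Y$
and the curvature, and they take $e_0$ to a multiple of any $e_a$. By linearity
the expression vanishes for every $\xi$.

It follows that $\cK_0\cG=\cG\cK_0$, and that $\cK_0\cE-\cE\cK_0$ has order zero.
The latter operator annihilates every $\cG v$, and $\cG v$ takes arbitrary values
at a point, so it vanishes. Taking adjoints shows that $\cK_0^\dagger$ commutes
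with $\cE$ too. In Kerr spacetime the operator $\cK=\frac12(\cK_0+\cK_0^\dagger)$
has all the required properties, because $Y$ is invariant under $\partial_t$ and
$\partial_\phi$.

\section{Formal solutions}\label{appF}

Let $h$ be a formal power series solution of $\cE h=0$ at a point off the axis
where $\partial_t$ is not null. We find a formal solution $k$ with
$\partial_tk=h$. Integrating the components of $h$ in $t$ gives $k_0$ with
$\partial_tk_0=h$. The tensor $\tau=\cE k_0$ is divergence-free and independent of
$t$. It suffices to solve $\cE k_1=\tau$ with $k_1$ independent of $t$, and to
take $k=k_0-k_1$.

Let $\tau_d$ be the homogeneous part of $\tau$ of lowest degree $d$. It is
divergence-free for the metric frozen at the point. Choose complex linear
coordinates in which that metric is $\delta_{\mu\nu}$ and $\partial_t$ is parallel
to $\partial_0$. All polynomials below are homogeneous and depend only on
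$x^1,x^2,x^3$. Solve $\nabla^2\gamma_{\mu\nu}=-2(\tau_d)_{\mu\nu}$, where
$\nabla^2$ is the flat Laplacian. Then $q_\nu=\partial^\mu\gamma_{\mu\nu}$ is
harmonic.

The map $\partial_3$ is onto on harmonic polynomials: integrate in $x^3$, and
correct the result by a polynomial in $x^1,x^2$. So we can find harmonic
$b_{\nu3}=b_{3\nu}$ with
\[
\partial_3b_{\nu3}=q_\nu\quad(\nu\ne3),\qquad
\partial_3b_{33}=q_3-\partial_1b_{13}-\partial_2b_{23}.
\]
Set the other components of $b$ to zero. Then $\gamma-b$ is divergence-free, and
its trace reversal $\kappa$ satisfies $\cE\kappa=\tau_d$ for the frozen metric. So
$\tau-\cE\kappa$ is again divergence-free and independent of $t$, and it begins in
degree at least $d+1$. Iteration gives $k_1$.

\section{The Bel--Robinson current in flat spacetime}\label{appBR}

We prove \eqref{flat}. Write $\simeq$ for equality up to the divergence of a
current of the type allowed for $n$. Note that
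$\langle\cE h,\cG v\rangle\simeq0$ whenever $v$ is linear in the second
derivatives of $h$.

The divergence of $J_s$ is bilinear in $W$ and
$\partial^\mu W_{\mu\nu\alpha\beta}$, and the latter is linear in $\partial\cE h$.
Integration by parts gives $\partial_\alpha J_s^\alpha\simeq\langle\cE h,Ph\rangle$.
Here $Ph$ is a symmetric tensor, bilinear in $\partial W$ and the traceless part
$\mathring s$ of $s$, and covariant under the full Lorentz group.

Modulo $\partial\cE h$, the tensor $\partial W$ has spinor valence
$(5,1)\oplus(1,5)$, while $\mathring s$ has valence $(3,3)$. The product
$(5,1)\otimes(3,3)$ contains $(2,2)$ once and does not contain $(0,0)$. So, by
reflection invariance, $Ph$ is a multiple of
$\mathring s^{\beta\gamma\delta}\partial_\beta W_{\gamma\mu\delta\nu}$ modulo
$\partial\cE h$. We insert the formula for the linearized curvature, and note that
$\Box h$ is pure gauge modulo $\cE h$. This gives
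\[
Ph=c_0\,s^{\beta\gamma\delta}\partial_\beta\partial_\gamma\partial_\delta h
+\cG v(h)+L\,\cE h ,
\]
where $L$ has first order and constant coefficients.

The skew-adjoint part of $L$ contributes a term $\simeq0$, so we may assume
$L=L^\dagger$. All the other terms in
$\partial_\alpha J_s^\alpha\simeq\langle\cE h,Ph\rangle$ are divergences. Hence so
is $\langle\cE h,L\cE h\rangle$, which means $\cE L\cE=0$. For non-null $p$ the
kernel of the symbol $\cE(p)$ is the image of $\cG(p)$. So
$L(p)\cE(p)=\cG(p)v'(p)$ with $v'$ rational. Since $\cG(p)$ is injective for all
complex $p\ne0$, the matrix $v'$ is regular away from the origin and is therefore
a polynomial. Thus $\langle\cE h,L\cE h\rangle\simeq0$, which proves \eqref{flat}.

Finally, $c_0\ne0$. Otherwise the Bel--Robinson energy $\int\TBR_{0000}\rd^3x$
would vanish for every spatially compact solution, whereas it is positive whenever
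$W\neq0$.

\end{document}
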